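\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\NA}{NA}

\begin{document}

\title[Lattice homomorphisms not attaining their norm]{An elementary construction of lattice homomorphisms not attaining their norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca showed that the free Banach lattice $FBL[E]$ carries a real lattice homomorphism which does not attain its norm whenever $E$ has a $1$-complemented subspace isometric to $\ell_1(A)$, or to a predual of $\ell_1(A)$, with $A$ infinite. We give a short proof in which the homomorphism is written down and the only tool is the Banach-Alaoglu theorem. The same argument applies to all infinite-dimensional $L_1$-spaces and their isometric preduals. Separately, we give a measure-free proof of Ma's characterization of the norm-attaining lattice homomorphisms on $FBL[E]$.
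\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems govern norm attainment on a Banach space: the functionals attaining their norm are always dense in the dual \cite{BP}, and they exhaust it only when the space is reflexive \cite{J}. On a Banach lattice one can ask the same questions about the functionals that preserve the lattice operations. This was done by Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca \cite{DMRR}, who found the first lattice homomorphisms that fail to attain their norm. Their examples live on the free Banach lattices $FBL[E]$ of \cite{ART}, where each $u\in E^*$ induces a lattice homomorphism $\delta_u$. Their main result, \cite[Theorem 5.1]{DMRR}, provides such an example whenever $E$ contains a $1$-complemented copy of $\ell_1(A)$, or of an isometric predual of $\ell_1(A)$, for an infinite set $A$. Examples of another kind were later obtained by renorming in \cite{BGHMT}.

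\bigskip

We know of two earlier routes to this theorem. Both show that $\delta_u$ attains its norm only if $u$ does, and both then need a functional which does not attain its norm; for a general predual of $\ell_1(A)$ this is supplied by James' theorem. In \cite{DMRR}, the predual case goes through a separable reduction by almost isometric ideals, the Radon-Nikod\'ym property, and the $w^*$-continuous projections of Gasparis \cite{G}. A further theorem is then needed to pass from the complemented subspace to $E$. Recently, Ma \cite[Theorem 5.1]{Ma} proved the implication for every Banach space, and also for free $p$-convex lattices, settling \cite[Conjecture 5.5]{DMRR}. That proof is much shorter. It dominates a norming element by a Pietsch-type measure on $B_{E^{**}}$, forms a barycenter, and shows with the theorems of Hahn-Banach and Goldstine that the barycenter lies in $E$.

Our observation is that the theorem becomes elementary if one constructs a single good functional instead of treating all of them. If $y$ is a $w^*$-cluster point of a sequence $(e_n)$ of distinct unit vectors of $\ell_1(A)$ then, after changing the sign of at most one coordinate,
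\[
u=|y|+\sum_{n=1}^\infty 2^{-n}e_n
\]
works. No separable reduction, structure theory of preduals, dominating measure or James' theorem is involved. The criterion that we apply to $u$, and the easier case of $\ell_1(A)$ itself, follow ideas of \cite{DMRR} and are proved here in full. The new ingredient is the construction for preduals.

\bigskip

The note is arranged as follows. Section \ref{sec:background} recalls the norm of $FBL[E]$. Section \ref{sec:main} contains the whole proof of the main theorem, followed by an extension to $L_1$-spaces and their preduals. Section \ref{sec:char} is not needed for these results. It gives a short proof of Ma's theorem for $FBL[E]$, so that the characterizations in \cite[Proposition 5.9 and Theorem 5.10]{DMRR} are recovered as well.

\section{Background and Notation}\label{sec:background}

All spaces are real. We write $B_E$ for the closed unit ball of a Banach space $E$, and $\NA(E,\R)$ for the set of functionals on $E$ that attain their norm. For $x\in E$, let $\delta_x$ be the function $x^*\mapsto x^*(x)$ on $E^*$. Following \cite{ART}, $FBL[E]$ is the closed sublattice generated by these functions in the Banach lattice of positively homogeneous functions $f\colon E^*\longrightarrow\R$ for which
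\[
\|f\|=\sup\left\{\sum_{i=1}^n|f(x_i^*)| : n\in\N,\ x_i^*\in E^*,\ \sup_{x\in B_E}\sum_{i=1}^n|x_i^*(x)|\le 1\right\}
\]
is finite. By homogeneity, every $f\in B_{FBL[E]}$ satisfies
\begin{equation}\label{eq:n}
\sum_{i=1}^n|f(x_i^*)|\le\sup_{x\in B_E}\sum_{i=1}^n|x_i^*(x)|\qquad(x_1^*,\dots,x_n^*\in E^*).
\end{equation}

The case $n=1$ reads $|f(u)|\le\|u\|$, and has two familiar consequences. First, norm convergence in $FBL[E]$ implies uniform convergence on bounded subsets of $E^*$. Thus every $f\in FBL[E]$, being a limit of lattice-linear expressions in the $\delta_x$, is \emph{$w^*$-continuous on bounded sets}. Second, for $u\in E^*$ the lattice homomorphism $\delta_u\colon FBL[E]\longrightarrow\R$ given by $\delta_u(f)=f(u)$ has norm at most $\|u\|$. In fact $\|\delta_u\|=\|u\|$, because $\|\delta_x\|=\|x\|$ and $\delta_u(\delta_x)=u(x)$.

Since $|a|+|b|=\max\{|a+b|,|a-b|\}$ for real numbers, the case $n=2$ reads
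\begin{equation}\label{eq:two}
|f(u)|+|f(v)|\le\max\{\|u+v\|,\|u-v\|\}\qquad(u,v\in E^*).
\end{equation}

\section{Homomorphisms for which the norm is not attained}\label{sec:main}

Here is the result that we are going to prove.

\begin{thm}[{\cite[Theorem 5.1]{DMRR}}]\label{thm:main}
Let $A$ be an infinite set and let $F$ be a $1$-complemented subspace of a Banach space $E$. Suppose that either
\begin{enumerate}
\item $F$ is isometric to $\ell_1(A)$, or
\item $F^*$ is isometric to $\ell_1(A)$.
\end{enumerate}
Then $\delta_u\notin\NA(FBL[E],\R)$ for some $u\in E^*$.
\end{thm}

Call $v\in E^*$ a \emph{flat direction at} $u\in E^*$ if $\|u\pm tv\|\le\|u\|$ for some $t>0$ and both signs. The following lemma is the argument of \cite[Lemma 5.8]{DMRR}, applied to one functional.

\begin{lem}\label{lem:flat}
Suppose that $u\in E^*$ satisfies
\begin{equation}\tag{$*$}\label{eq:star}
\begin{gathered}
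u\ne0\text{ and $u$ is a $w^*$-cluster point of a bounded}\\
\text{sequence $(v_n)$ of flat directions at $u$.}
\end{gathered}
\end{equation}
Then $\delta_u\notin\NA(FBL[E],\R)$.
\end{lem}

\begin{proof}
Assume that $|f(u)|=\|u\|$ for some $f\in B_{FBL[E]}$. Choose $t_n>0$ with $\|u\pm t_nv_n\|\le\|u\|$. By \eqref{eq:two}, $\|u\|+t_n|f(v_n)|\le\|u\|$, so $f(v_n)=0$ for every $n$. As $f$ is $w^*$-continuous on bounded sets, $f(u)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P\colon E\longrightarrow F$ be a norm-one projection. Then $P^*\colon F^*\longrightarrow E^*$ is a $w^*$-$w^*$-continuous linear isometry, so it preserves \eqref{eq:star}. By Lemma \ref{lem:flat}, it suffices to find $u\in F^*$ satisfying \eqref{eq:star}. We may suppose that $\N=\{1,2,\dots\}\subseteq A$.

\medskip
\noindent\textbf{Case 1}: $F=\ell_1(A)$. Define $u\in\ell_\infty(A)$ by $u(k)=1-1/k$ for $k\in\N$ and $u=0$ elsewhere, and put $v_n=u\chi_{\{1,\dots,n\}}$. The sequence $(v_n)$ is bounded and $w^*$-converges to $u$. Moreover $\|u\pm v_n/n\|\le1=\|u\|$, because $(1+1/n)(1-1/k)\le1$ for $k\le n$. So \eqref{eq:star} holds.

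\medskip
\noindent\textbf{Case 2}: $F^*=\ell_1(A)$. By the Banach-Alaoglu theorem, the sequence of unit vectors $(e_n)_{n\in\N}$ has a $w^*$-cluster point $y\in\ell_1(A)$. For $z\in\ell_1(A)$ write $s(z)=\sum_{a\in A}z(a)$.

We may assume that $s(y)\ne1$. Indeed, if $s(y)=1$, pick $a\in A$ with $y(a)\ne0$ and reverse the sign of the $a$-th coordinate in the identification of $F^*$ with $\ell_1(A)$. Then $s(y)$ becomes $1-2y(a)$. At most one term of the sequence $(e_n)$ changes, so $y$ is still a cluster point.

Now set
\[
u=|y|+\sum_{k=1}^\infty2^{-k}e_k,\qquad \lambda=\frac{s(u)}{1-s(y)},\qquad v_n=u-\lambda(e_n-y).
\]
The sequence $(v_n)$ is bounded and has $u\neq 0$ as a $w^*$-cluster point, and $s(v_n)=0$ by the choice of $\lambda$. Since $|e_n-y|\le2^nu$ coordinatewise, we have $u\pm t_nv_n\ge0$ for $t_n=(1+2^n|\lambda|)^{-1}$. The norm agrees with $s$ on nonnegative vectors, so
\[
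\|u\pm t_nv_n\|=s(u\pm t_nv_n)=s(u)=\|u\|.
\]
Hence each $v_n$ is a flat direction at $u$, and \eqref{eq:star} holds.
\end{proof}

\begin{rem}
The change of sign cannot be omitted. Let $F$ be the space $c$ of convergent sequences, with $e_n(x)=x(n)$ and with $y(x)=\lim_n x(n)$ as the remaining unit vector of $c^*$. The functional $y+\sum_n2^{-n}e_n$ attains its norm at the constant sequence $1$, and so its homomorphism attains its norm too. Our proof produces $-y+\sum_n2^{-n}e_n$ instead. In particular, infinite support alone does not force $\delta_u\notin\NA(FBL[F],\R)$. This point needs care in the proof of \cite[Theorem 5.10]{DMRR} in the version of July 2020, where non-attainment is used only through infinite support. The statement of that theorem is correct, by Theorem \ref{thm:char} below.
\end{rem}

The proof makes no real use of atoms, and it needs only a quotient map in place of the projection.

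\begin{prop}\label{prop:L1}
Suppose that $E$ has a quotient $F$ such that $F$ or $F^*$ is isometric to an infinite-dimensional space $L_1(\mu)$. Then $\delta_u\notin\NA(FBL[E],\R)$ for some $u\in E^*$.
\end{prop}

\begin{proof}
The adjoint of the quotient map is a $w^*$-$w^*$-continuous linear isometry, so again it suffices to verify \eqref{eq:star} in $F^*$. As $L_1(\mu)$ is infinite-dimensional, there is a partition of the measure space into measurable sets $\Omega_1,\Omega_2,\dots$ and there are functions $e_n\ge0$ of integral one with $e_n=0$ outside $\Omega_n$.

If $F=L_1(\mu)$, repeat Case 1 with $u=\sum_k(1-1/k)\chi_{\Omega_k}$ and $v_n=u\chi_{\Omega_1\cup\dots\cup\Omega_n}$. Here $\|u\|=1$ by testing on the $e_k$, and $v_n\to u$ in the $w^*$-topology by dominated convergence.

If $F^*=L_1(\mu)$, repeat Case 2 with $s(z)=\int z\,d\mu$. Only the change of sign is different: when $s(y)=1$, pick $m$ with $\int_{\Omega_m}y\,d\mu\ne0$ and reverse the sign on $\Omega_m$.
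\end{proof}

This includes items (1) and (2) of \cite[Corollary 5.2]{DMRR}, the latter without its separability assumption. For instance, it applies to $E=C(K)$ for every infinite compact Hausdorff space $K$.

\section{Homomorphisms for which the norm is attained}\label{sec:char}

We end with the general characterization, which is the case $p=1$ of \cite[Theorem 5.1]{Ma}. As in \cite{Ma}, we find a norming element of $E^{**}$ and show that it belongs to $E$ by evaluating $f$ at perturbations of $u$. The difference is that this element comes directly from a separation argument, with no measure. We use the standard fact that an element of $E^{**}$ whose restriction to $B_{E^*}$ is $w^*$-continuous belongs to $E$ (see \cite[Section 2.7]{Meg}).

\begin{thm}[Ma]\label{thm:char}
Let $E$ be a Banach space and $u\in E^*$. Then $\delta_u\in\NA(FBL[E],\R)$ if and only if $u\in\NA(E,\R)$.
\end{thm}

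\begin{proof}
If $u$ attains its norm at $x$, then $\delta_u$ attains its norm at $\delta_x$. For the converse, we may suppose that $\|u\|=1=f(u)$ with $f\in B_{FBL[E]}$. Put $h(w)=f(u+w)-1$ for $w\in B_{E^*}$.

Let $w=\sum_i\lambda_iw_i$ be a convex combination of elements of $B_{E^*}$. For $a\in[0,1]$ and $b\in[-1,1]$ we have $|a+b|\le(1-a)+(1+b)$. Hence
\[
|u(x)|+\sum_i\lambda_i|u(x)+w_i(x)|\le2+w(x)\le2+\|w\|
\]
for all $x\in B_E$ with $u(x)\ge0$. The left-hand side is even in $x$, so it is at most $2+\|w\|$ on all of $B_E$. Applying \eqref{eq:n} to $u$ and the functionals $\lambda_i(u+w_i)$, we get $\sum_i\lambda_ih(w_i)\le\|w\|$.

Thus the convex hull of the graph of $h$, which contains $(0,0)$, misses the open convex cone $\{(w,r)\in E^*\times\R:r>\|w\|\}$. By the Hahn-Banach theorem, some continuous functional is nonpositive on the graph and strictly positive on the cone. It is positive at $(0,1)$, so after scaling it has the form $(w,r)\mapsto r-z(w)$ with $z\in E^{**}$. Then $\|z\|\le1$ and $h\le z$ on $B_{E^*}$, whence
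\[
h(w)\le z(w)\le-h(-w)\qquad(w\in B_{E^*}).
\]
Since $h$ is $w^*$-continuous and $h(0)=0$, the restriction of $z$ to $B_{E^*}$ is $w^*$-continuous at $0$, and by linearity at every point. Therefore $z\in B_E$. Finally, $z(u)\ge h(u)=f(2u)-1=1$, so $u$ attains its norm at $z$.
\end{proof}

Together with James' theorem, this yields the conclusion of Theorem \ref{thm:main} for every nonreflexive $E$. In that generality James' theorem cannot be bypassed, since the conclusion itself implies that some functional on $E$ does not attain its norm. Section \ref{sec:main} shows that it can be bypassed for the spaces of Theorem \ref{thm:main}.

\end{document}
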